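\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\sl}{{\rm sl}}
\newcommand{\wind}{{\rm wind}}
\newcommand{\wri}{{\rm wr}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\const}{{\rm const}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Elliptic bindings for Reeb flows on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lens spaces on which every dynamically convex Reeb flow has an elliptic-parabolic closed orbit bounding a disk-like global surface of section. For the standard contact structure on $L(p,q)$ this happens if, and only if, $q$ or its inverse modulo $p$ is at most $p/2$. The case of $\R P^3=L(2,1)$ is a theorem of Hryniewicz and Salom\~ao.

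Existence follows from an alternative that holds for arbitrary contact forms and has optimal bounds for the period and the rotation number. In the range above, the only obstruction is a short unknotted orbit of rotation number one in the universal cover. On every other lens space we construct smooth strictly convex counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Elliptic orbits and global surfaces of section}

This paper studies closed Reeb orbits on lens spaces that bound a disk-like global surface of section and are not hyperbolic. The first property reduces the flow to an area-preserving map of a disk. The second is the starting point for any study of stability.

Hofer, Wysocki and Zehnder~\cite{HWZ98} found an orbit with the first property for every dynamically convex Reeb flow on $S^3$. Hryniewicz and Salom\~ao obtained both properties on $\R P^3$. Their main result~\cite[Theorem~1.3]{HS} gives an elliptic-parabolic $2$-unknotted orbit, with self-linking number $-1/2$ and rotation number in $(1/2,1]$, for all contact forms $C^\infty$-near a dynamically convex one. Schneider~\cite{Sch} constructed bindings for dynamically convex forms on $L(p,1)$, and Shibata~\cite{Sh2} showed that these are elliptic. Shibata~\cite{Sh1} also found bindings for non-degenerate dynamically convex forms on $L(p,p-1)$, and their ellipticity is left open in~\cite{Sh2}.

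More is known if the knot type is ignored. Extending work of Dell'Antonio, D'Onofrio and Ekeland~\cite{DDE} and of Arnaud~\cite{Ar}, Abreu and Macarini~\cite{AM2} proved that strictly convex forms on $L(p,q)$ have an elliptic orbit, except possibly when $p$ is odd and $q\equiv-1$ mod $p$. They treated dynamically convex forms on $L(p,1)$ in~\cite{AM1}. In the other direction, the recent preprint~\cite{C2} constructs a strictly convex hypersurface of class $C^2$ in $\R^4$ with only hyperbolic orbits.

We answer the following questions.
\begin{itemize}
\item[a)] On which lens spaces does every dynamically convex Reeb flow have an elliptic-parabolic binding?
\item[b)] How much of dynamical convexity is needed?
\item[c)] What are the best bounds for the period and rotation number of this orbit?
\end{itemize}

\subsection{Main results}

Fix coprime integers $1\le q\le p$, and let $q^*\in\{1,\dots,p\}$ be the inverse of $q$ modulo $p$. The map
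\[
g(z_1,z_2)=(e^{2\pi i/p}z_1,e^{2\pi iq/p}z_2)
\]
generates a group $G$ acting freely on $S^3\subset\C^2$, and $L(p,q)=S^3/G$. Interchanging the coordinates identifies $L(p,q)$ with $L(p,q^*)$. Let $C_1,C_2\subset L(p,q)$ be the images of the circles $\{z_2=0\}$ and $\{z_1=0\}$.

The form $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$ descends to $L(p,q)$. By a contact form on $L(p,q)$ we always mean $\lambda=f\lambda_0$, with $f$ smooth and positive. Its lift to $S^3$, also denoted by $\lambda$, corresponds to the star-shaped hypersurface $\Sigma_f=\{\sqrt{f(z)}\,z: z\in S^3\}$. We call $\lambda$ \emph{strictly convex} if $\Sigma_f$ has positive definite second fundamental form.

A contractible closed orbit has a Conley-Zehnder index $\mu_{CZ}$ and a transverse rotation number $\rho$, computed in a frame that extends over a capping disk. The form is \emph{dynamically convex} if all these orbits have $\mu_{CZ}\ge3$, or equivalently $\rho>1$. Strictly convex forms are dynamically convex~\cite{HWZ98}. An orbit is \emph{elliptic-parabolic} if it is not hyperbolic.

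\begin{definition}
A prime closed orbit in $L(p,q)$ is \emph{$p$-unknotted} if the boundary of some immersed disk covers it $p$ times, the interior of the disk being embedded in its complement. It is a \emph{Hopf orbit} if, in addition, its rational self-linking number is $-1/p$.
\end{definition}

In $S^3$, a Hopf orbit is thus an unknotted orbit with self-linking number $-1$.

\begin{theorem}[Hryniewicz and Salom\~ao {\cite[Corollary~1.8]{HS}}]\label{thm_HS}
Every Hopf orbit of a dynamically convex contact form on $L(p,q)$ binds a rational open book decomposition whose pages are disk-like global surfaces of section.
\end{theorem}

Our answer to question a) is the following.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\min\{q,q^*\}\le p/2$.
\item[(b)] Every dynamically convex contact form on $L(p,q)$ has an elliptic-parabolic Hopf orbit, and hence an elliptic-parabolic binding as in Theorem~\ref{thm_HS}.
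\item[(c)] Every strictly convex contact form on $L(p,q)$ has an elliptic-parabolic $p$-unknotted orbit.
\end{itemize}
\end{theorem}

For example, (a) holds on $L(5,2)$ and $L(7,3)$. It fails on $S^3$, on $L(8,5)$, and on $L(p,p-1)$ for all $p\ge3$.

The existence part comes from the next theorem, which assumes neither convexity nor non-degeneracy. For $\lambda=f\lambda_0$ set
\[
A(\lambda)=\max_{S^3}\ \pi f|z_1|^2.
\]

\begin{theorem}\label{thm_alt}
Let $p\ge2$, let $\lambda$ be any contact form on $L(p,q)$, and write $A=A(\lambda)$. At least one of the following holds.
\begin{itemize}
\item[(i)] The lifted flow on $S^3$ has a Hopf orbit with $\rho=1$ and period at most $A$.
\item[(ii)] There is a Hopf orbit $P$ homotopic to $C_1$, of period at most $A/p$, with
\[
1<\rho(P^p)\le 1+q,
\]
which is elliptic-parabolic unless $\rho(P^p)=1+q-p/2$.
\item[(iii)] There is an elliptic-parabolic Hopf orbit $P$ homotopic to $C_2$, of period at most $A/(pq)$, with
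\[
1<\rho(P^p)\le 1+1/q.
\]
\end{itemize}
\end{theorem}

For $q=1$ the last two alternatives coincide. The bounds are optimal. Indeed, for irrational $a>0$ the ellipsoid
\begin{equation}\label{ellipsoid}
\mathcal E_a=\{\pi|z_1|^2+\pi a|z_2|^2=1\}
\end{equation}
has $A=1$, and $C_1,C_2$ are the only prime orbits in its quotient. Their periods are $1/p$ and $1/(pa)$, while $\rho(C_1^p)=1+a$ and $\rho(C_2^p)=1+1/a$. So the theorem selects $C_1$ if $a<q$, and $C_2$ if $a>q$. Note also that Theorem~\ref{thm_alt} gives a Hopf orbit for dynamically convex forms on every $L(p,q)$ with $p\ge2$, as asked in~\cite{Sch,Sh1}.

\begin{corollary}\label{cor_open}
Let $q\le p/2$. Suppose that $\lambda$ has no contractible closed orbit with $\rho=1$ and period at most $A(\lambda)$. Then every contact form $\lambda'$ in a $C^2$-neighborhood of $\lambda$ has an elliptic-parabolic Hopf orbit $P$, of period at most $A(\lambda')/p$, with $1<\rho(P^p)\le1+q$.
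\end{corollary}

\begin{proof}
The hypothesis is $C^2$-open, by the Arzel\`a-Ascoli theorem and the continuity of $\rho$. It excludes alternative (i). The exceptional value in (ii) cannot occur, because $1+q-p/2\le1$.
\end{proof}

The case $p=2$ contains~\cite[Theorem~1.3]{HS}. Our last theorem shows that the range of $(p,q)$ cannot be enlarged, that a second elliptic binding need not exist, and that alternative (i) is a true obstruction.

\begin{theorem}\label{thm_ex}
The following hold for all $(p,q)$.
\begin{itemize}
\item[(i)] If $\min\{q,q^*\}>p/2$, there is a strictly convex contact form on $L(p,q)$ all of whose $p$-unknotted orbits are hyperbolic. It can be taken arbitrarily $C^1$-close to $\lambda_0$.
\item[(ii)] There is a strictly convex contact form on $L(p,q)$ with exactly one elliptic-parabolic $p$-unknotted orbit.
\item[(iii)] There is a contact form on $L(p,q)$ all of whose Hopf orbits are hyperbolic.
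\end{itemize}
\end{theorem}

These examples may have elliptic orbits of other knot types, and we make no claim about those.

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{cor_open}, after interchanging the coordinates if necessary, shows that (a) implies (b). Clearly (b) implies (c). By Theorem~\ref{thm_ex}(i), (c) implies (a).
\end{proof}

As in~\cite{HWZ98,HWZ03,HS,CW}, the orbits in Theorem~\ref{thm_alt} arise from the breaking of a family of disjoint embedded holomorphic curves. We use Gromov's spheres~\cite{Gr} in $S^2\times\C$. The difficulty in~\cite{HS,Sch} lies in multiply covered curves of negative index. We avoid it by applying Fredholm theory only to curves that meet a fixed divisor once. The knot types of the breaking orbits are found by topological means, namely the loop theorem and the slice-Bennequin inequality.

\subsection{Application to symmetric Hamiltonian systems}

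By Theorem~\ref{main}, if $\min\{q,q^*\}\le p/2$ then every compact strictly convex $G$-invariant energy level in $\R^4$ carries a $G$-invariant, unknotted, elliptic-parabolic orbit that bounds a disk-like global surface of section. The symmetry of the H\'enon-Heiles system has $(p,q)=(3,2)$, see~\cite{Sch}. For that symmetry the statement is false.

\section{Preliminaries}

\subsection{Symmetric orbits and rotation numbers}

The vector field $Z(z_1,z_2)=(-\bar z_2,\bar z_1)$ trivializes $\xi=\ker\lambda_0$ on $S^3$ and satisfies
\begin{equation}\label{gZ}
g_*Z=e^{2\pi i(1+q)/p}Z.
\end{equation}
Rotation numbers of orbits in $S^3$ are computed with $Z$. In any frame, a non-degenerate orbit has $\mu_{CZ}=\lfloor\rho\rfloor+\lceil\rho\rceil$ and a hyperbolic orbit has $2\rho\in\Z$. Hyperbolicity is not affected by iterating, lifting or projecting an orbit.

A prime orbit $\gamma=(x,T)$ in $S^3$ is \emph{symmetric} if its image is $G$-invariant. Then $x(t+T/p)=hx(t)$ for a unique generator $h$ of $G$, called the \emph{class} of $\gamma$. This is the homotopy class of the projected prime orbit. The classes of $C_1$ and $C_2$ are $g$ and $g^{q^*}$.

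\begin{lemma}\label{lem_dict}
Projection gives a bijection from the symmetric unknotted orbits in $S^3$ to the $p$-unknotted orbits in $L(p,q)$, and it divides self-linking numbers by $p$.
\end{lemma}

\begin{proof}
A $p$-unknot has order $p$ in the fundamental group. So its preimage is connected, and its disk lifts to an embedded spanning disk. Conversely, let $\gamma$ be symmetric and unknotted. The exterior of its projection is finitely covered by a solid torus. Hence it is irreducible and has compressible boundary, so it is a solid torus. Since $H_1(L(p,q))=\Z/p$, its meridian disk extends to a disk whose boundary covers the knot $p$ times.

By definition, the rational self-linking number is $p^{-2}$ times the intersection number of this disk with the push-off of its boundary along $Z$. Each of the $p$ lifts of the disk contributes $\sl(\gamma)$ to that intersection number.
\end{proof}

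Let $\beta=(x,T)$ be a closed orbit in $S^3$, not necessarily prime, with $x(t+T/p)=gx(t)$. It projects to a closed orbit $\bar\beta$ of period $T/p$. By~\eqref{gZ} the frame
\begin{equation}\label{Zprime}
Z'(t)=e^{2\pi i(1+q)t/T}Z(x(t))
\end{equation}
descends to $\bar\beta$. The rotation number of $\bar\beta$ in this frame is
\begin{equation}\label{rhoprime}
\rho'(\bar\beta)=\frac{\rho(\beta)-1-q}{p}.
\end{equation}
We write $\mu'(\bar\beta)$ for the corresponding Conley-Zehnder index.

\subsection{Closed braids and self-linking numbers}

A \emph{closed braid with $m$ strands} in a solid torus $\R/\Z\times\D$ is a knot $\zeta(t)=(t,z(t))$, $t\in\R/m\Z$. The differences $d_j(t)=z(t+j)-z(t)$, $0<j<m$, never vanish. The \emph{writhe} $\wri(\zeta)$ is the sum of their winding numbers over $[0,m]$. Solid tori in $S^3$ always carry their Seifert framing. If the solid torus is unknotted and $\zeta$ is smoothly slice, for instance unknotted, then the slice-Bennequin inequality~\cite{Be,Ru} gives
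\begin{equation}\label{slice}
|\wri(\zeta)|\le m-1.
\end{equation}

Along a transverse knot $\gamma\subset S^3$, the field $Z$ turns $\sl(\gamma)$ times relative to the Seifert framing. Hence a knot $\zeta$ which is $C^1$-close to the $m$-fold cover $\gamma^m$ satisfies
\begin{equation}\label{slformula}
\sl(\zeta)=m\,\sl(\gamma)+\wri(\zeta).
\end{equation}
For the same reason, the rotation number of a prime orbit $\gamma$ in its Seifert framing is
\[
\theta(\gamma)=\rho(\gamma)+\sl(\gamma).
\]

\begin{lemma}\label{lem_sl}
In the situation of~\eqref{slformula}, suppose that $\gamma$ is unknotted, $\zeta$ is slice and $\sl(\zeta)=-1$. Then $\sl(\gamma)=-1$ and $\wri(\zeta)=m-1$.
\end{lemma}

\begin{proof}
By~\eqref{slice} and~\eqref{slformula} we have $-1\le m\,\sl(\gamma)+m-1$, so $\sl(\gamma)\ge-1$. Bennequin's inequality~\cite{Be} for the unknot $\gamma$ gives $\sl(\gamma)\le-1$.
\end{proof}

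The argument for the next lemma goes back to Bangert~\cite{Ba}; see also~\cite{CHHL}.

\begin{lemma}\label{lem_limit}
Let $\lambda_n\to\lambda$ in $C^\infty$ on a $3$-manifold. Suppose that prime orbits $\gamma_n$ of $\lambda_n$ converge to $\gamma^k$, where $\gamma$ is prime and $k\ge2$. Then $\gamma^k$ is degenerate. Moreover $\wri(\gamma_n)=k(k-1)\theta$ for large $n$, where the writhe and the rotation number $\theta$ of $\gamma$ are computed in the same framing.
\end{lemma}

\begin{proof}
In coordinates $(t,z)$ around $\gamma$, the trajectories solve $\dot z=V_n(t,z)$, with $V_n\to V$ in $C^1$. The differences $d_j$ of the braid $\gamma_n$ solve linear equations whose coefficients converge uniformly to $\partial_zV(t,0)$. Normalize them by $|d_j(0)|=1$. Every subsequence then has a further subsequence that converges to a non-zero $k$-periodic solution of the linearized equation. The winding number of such a solution is $k\theta$.
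\end{proof}

\subsection{Pseudo-holomorphic curves}

Let $\lambda$ be non-degenerate. An almost complex structure on $\R\times S^3$, with $\R$-coordinate $r$, is \emph{cylindrical} if it is $\R$-invariant, maps $\partial_r$ to the Reeb field, and restricts to a $d\lambda$-compatible structure on $\xi$. All curves have finite energy. Besides positivity and stability of intersections~\cite{MS} and the SFT compactness theorem~\cite{BEHWZ}, we use two standard facts.

\smallskip
\noindent\textbf{(H1)} (\cite{HWZ95}, \cite[\S3.1]{HN}.) Consider an end asymptotic to $\gamma^m$, with $\gamma$ prime, that is not contained in $\R\times\gamma$. Its slice $\zeta$ at a far level of $r$ is the graph of a nowhere vanishing section of $\xi$ along $\gamma^m$. Let $\wind(\zeta)$ be the winding number of this section in the Seifert framing. Then $\wind(\zeta)\le m\theta(\gamma)$ at a positive end, and $\wind(\zeta)\ge m\theta(\gamma)$ at a negative end. At a negative end of a somewhere injective curve, $\zeta$ is a closed braid and
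\[
\wri(\zeta)\ge(m-1)\,\wind(\zeta).
\]

\smallskip
\noindent\textbf{(H2)} (\cite[Lecture~7]{We}.) On an almost complex $4$-manifold with a non-degenerate negative cylindrical end, let $J$ vary among the compatible structures on a relatively compact symplectic open set $\mathcal O$. For generic $J$, the somewhere injective spheres $u$ that meet $\mathcal O$ and have negative ends at $\beta_1,\dots,\beta_k$ form a manifold of dimension
\begin{equation}\label{index}
\ind(u)=k-2+2c_1(u)-\sum_j\mu_{CZ}(\beta_j).
\end{equation}
Here the relative Chern number and the indices refer to the same frames. In particular no such curve has negative index, and only countably many have index zero. The proof perturbs $J$ only near an injective point, so it needs no symplectic form outside $\mathcal O$.

\section{Proof of Theorem~\ref{thm_alt}}

Throughout this section $p\ge2$, so that $1\le q<p$. By Lemma~\ref{lem_dict} we may work with symmetric orbits in $S^3$.

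\subsection{The non-degenerate case}

\begin{proposition}\label{prop_nondeg}
Let $\lambda$ be non-degenerate and let $A'>A(\lambda)$. Assume that the lifted flow has no Hopf orbit with $\rho=1$ and period less than $A'$. Then it has a symmetric Hopf orbit $\gamma$, of period $T$, satisfying one of the following.
\begin{itemize}
\item[(a)] $\gamma$ has class $g$, $T<A'$ and $1<\rho(\gamma)<1+q$. It is elliptic unless $\rho(\gamma)=1+q-p/2$.
\item[(b)] $q\ge2$, $\gamma$ has class $g^{q^*}$, $qT<A'$ and $1<\rho(\gamma)<1+1/q$. It is elliptic.
\end{itemize}
\end{proposition}

These hypotheses are in force until the end of this subsection.

\subsubsection{The symplectic manifold and its quotients}

The domain $X$ bounded by $\Sigma_f$ lies in $\{\pi|z_1|^2\le A(\lambda)\}$. Compactify the $z_1$-plane to $S^2$. Give $S^2$ a rotation invariant area form of total area $A'$ which is standard near this disk. Let $\omega$ be the product form on $S^2\times\C$, and set
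\[
W=(S^2\times\C)\setminus\{(0,0)\},\qquad D=\{\infty\}\times\C,\qquad x_\infty=(\infty,0).
\]
The flow of $Y(z)=z/2$ identifies $(X\setminus0,\omega)$ with $((-\infty,0]\times S^3,d(e^r\lambda))$. On $W\setminus D$ the form $\omega$ has a primitive that equals $e^r\lambda$ on this end. The group $G$ fixes $x_\infty$ and acts freely on the rest of $W$.

Fix a compact $G$-invariant neighborhood $\mathcal N$ of $X$ on which $\omega$ is standard. We consider $G$-invariant $\omega$-compatible almost complex structures $J$ that are cylindrical on $X\setminus0$ and equal to $i$ outside $\mathcal N$. Such a $J$ descends to two manifolds. The first is
\[
W^\circ=(W\setminus\{x_\infty\})/G.
\]
For the second, note that the invariant functions
\begin{equation}\label{wcoord}
w_1=z_1^{-p},\qquad w_2=z_1^{p-q}z_2
\end{equation}
are holomorphic coordinates on $(\C^2\setminus0)/G$ where $|z_1|$ is large. Let $W'$ be obtained from $(\C^2\setminus0)/G$ by adding the divisor $\{w_1=0\}$. Choose $J$ so that (H2) holds in both $W^\circ$ and $W'$, with $\mathcal O=({\rm int}\,\mathcal N\setminus X)/G$.

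The fields $Y$ and $e^{i\phi}Z$ on $\C^2\setminus 0$ span a Lagrangian plane for every $\phi\in\R$. So $Y\wedge e^{i\phi}Z$ is a nowhere vanishing section of $\Lambda^2_\C(TW,J)$ over $W\setminus D$. On the negative end it corresponds to the frame $e^{i\phi}Z$ of $\xi$. Outside $\mathcal N$ we have
\begin{equation}\label{det}
Y\wedge Z=\tfrac12(|z_1|^2+|z_2|^2)\,\partial_{z_1}\wedge\partial_{z_2}.
\end{equation}

\subsubsection{Compactness}

Consider the closed $J$-holomorphic spheres in $W$ in the class of $S^2\times\{c\}$. Each meets $D$ once, and is embedded by the adjunction formula. Distinct ones are disjoint. By automatic transversality, the spheres near a given one foliate a neighborhood of it~\cite{Gr,HLS,MS}. For large $|c|$ the sphere $S^2\times\{c\}$ is itself holomorphic, so all the other spheres stay in a region $\{|z_2|\le R_0\}$.

It follows that the set $U$ of all $c\in\C$ for which some sphere passes through $(\infty,c)$ is open and non-empty, and that this sphere $S_c$ is unique. Moreover
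\begin{equation}\label{zero}
0\notin U.
\end{equation}
Indeed, $S_0$ would be invariant under $g$. Then $g$ would have two fixed points on it, but $g$ has only one fixed point in $W$.

Let $c_n\in U$ converge to $c\in\partial U$. A subsequence of $S_{c_n}$ converges to a holomorphic building of genus zero, with top level in $W$ and lower levels in $\R\times S^3$. By Stokes' theorem, each non-constant component of the top level meets $D$. The total intersection number with $D$ is one. So there is exactly one such component $u$, and it meets $D$ once, transversally, at $(\infty,c)$. In particular $u$ is somewhere injective. We call it a \emph{root at $c$}.

Since $c\notin U$, the root has at least one negative puncture. By Stokes' theorem its asymptotic limits have total period less than $A'$. Each lower component has a positive puncture, and the genus is zero. Hence the components form a tree with root $u$, in which each lower component has exactly one positive puncture.

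\subsubsection{Knot types of the breaking orbits}

\begin{lemma}\label{lem_hopf}
Suppose that a root $u$ has an end at $\gamma^m$, with $\gamma$ prime. Then $\gamma$ is a Hopf orbit and $\rho(\gamma)>1$. The braid $\zeta$ of this end has $\wri(\zeta)=m-1$.
\end{lemma}

\begin{proof}
Write $S_n=S_{c_n}$ for the spheres that converge to the building. Each $S_n$ is disjoint from $u$. Indeed, the image of $u$ is not contained in the compact curve $S_n$, so any intersection is isolated. It would persist as an intersection of $S_n$ with $S_{n'}$ for all large $n'$, which is impossible.

A lower component $v$ is a limit of pieces of $S_n$ translated by amounts tending to $+\infty$ in the $\R$-direction. The same translates of the given end of $u$ converge to the trivial cylinder over $\gamma^m$. By stability of intersections, $v$ is either disjoint from $\R\times\gamma$ or contained in it.

Some lower component has its positive end at an iterate of $\gamma$. Choose one, $v$, such that none of its descendants has this property, and let $\gamma^k$ be its positive limit. Then $v$ has no negative end at an iterate of $\gamma$, so it is not contained in $\R\times\gamma$. Its descendants are not contained in $\R\times\gamma$ either. Thus all these curves avoid $\R\times\gamma$, and so do their negative limits. Project them to $S^3$ and join them along their common limits. We obtain a continuous disk in $S^3\setminus\gamma$ whose boundary is a slice $\zeta_v$ of the positive end of $v$.

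The loop $\zeta_v$ runs $k\ge1$ times along $\gamma$ in a tubular neighborhood. So the fundamental group of the peripheral torus does not inject into $\pi_1(S^3\setminus\gamma)$. By the loop theorem $\gamma$ is unknotted~\cite{Ro}. Also $\zeta_v$ has linking number zero with $\gamma$, so (H1) gives
\begin{equation}\label{thetapos}
0=\wind(\zeta_v)\le k\,\theta(\gamma).
\end{equation}

Now take the slice $\zeta$ of the given end of $u$ at a level $r_0\ll0$. For large $n$, the sphere $S_n$ crosses this level along a knot $\zeta_n$ that is $C^1$-close to $\zeta$. This knot bounds a disk $\Delta\subset S_n$ which converges to the part of the building below $\zeta$. By the maximum principle, $\Delta$ is properly embedded in $(-\infty,r_0]\times S^3$. Hence $\zeta_n$ is slice. The frame $(\partial_r,Z)$ trivializes the complex tangent bundle of $\R\times S^3$. Therefore the normal Euler number of $\Delta$ relative to $Z$, which is $\sl(\zeta_n)$, equals $-\chi(\Delta)=-1$.

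Lemma~\ref{lem_sl} gives $\sl(\gamma)=-1$ and $\wri(\zeta)=\wri(\zeta_n)=m-1$. By~\eqref{thetapos} we have $\rho(\gamma)\ge1$. The period of $\gamma$ is less than $A'$, so equality is excluded by hypothesis.
\end{proof}

In particular, every asymptotic limit of a root has $\rho>1$ and $\mu_{CZ}\ge3$.

\subsubsection{Existence of an invariant root}

\begin{lemma}\label{lem_invariant}
We have $0\in\partial U$, and every root at $0$ has $G$-invariant image.
\end{lemma}

\begin{proof}
Let $u$ be a root at $c\ne0$, with limits $\beta_1,\dots,\beta_k$. Its projection to $W^\circ$ meets the image of $D$ exactly once, transversally, so the projection is somewhere injective. It passes through $\mathcal O$. The section $\partial_{z_1}\wedge\partial_{z_2}$ has a double zero along $D$, so~\eqref{det} gives $c_1(u)=2$ relative to $Z$. By (H2) and Lemma~\ref{lem_hopf},
\[
0\le\ind(u)=2-\sum_{j=1}^k(\mu_{CZ}(\beta_j)-1)\le0.
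\]
Only countably many curves have index zero, so $\partial U$ is countable. Then $\C\setminus\partial U$ is connected and therefore equal to $U$. Now~\eqref{zero} gives $0\in\partial U$.

Let $u$ be a root at $0$, obtained from spheres $S_{c_n}$. The spheres $gS_{c_n}$ converge to the root $gu$. Both roots pass through $x_\infty$. If their images were different, this intersection would be isolated, and $S_{c_n}$ would meet $gS_{c_n}$ for large $n$. But $c_n\neq0$, so these two spheres meet $D$ at different points and are disjoint.
\end{proof}

Fix a root $u$ at $0$. Since it is somewhere injective, $g$ acts on its domain by a M\"obius transformation. Near $x_\infty$ the curve is a graph over the $z_1$-coordinate. So we can choose a coordinate $z$ on the domain such that
\[
u(\infty)=x_\infty,\qquad u(e^{2\pi i/p}z)=g\,u(z).
\]
The point $z=0$ is a puncture, since $g$ has no second fixed point in $W$. Its asymptotic limit $\beta=(x,T_\beta)$ satisfies $x(t+T_\beta/p)=gx(t)$. The other punctures are permuted freely.

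\subsubsection{Fredholm theory in the quotient}

\begin{lemma}\label{lem_index}
We have $-1<\rho'(\bar\beta)<0$.
\end{lemma}

\begin{proof}
Near $x_\infty$, the curve $u$ is the graph of a function $z_2=\sum_{l\ge0}a_lz_1^{-l}$. Invariance means that $a_l=0$ unless $l\equiv-q$ mod $p$. In the coordinates~\eqref{wcoord} the quotient curve is therefore the graph
\[
w_2=\sum_{j\ge0}a_{p-q+jp}\,w_1^j.
\]
So $u/G$ extends to a punctured holomorphic sphere $\bar u$ in $W'$. It meets $\{w_1=0\}$ once, transversally, and is thus somewhere injective. Its negative limits are $\bar\beta$ and the projections of orbits $\beta_1,\dots,\beta_k$, $k\ge0$, one for each free orbit of punctures.

By~\eqref{gZ}, the section $Y\wedge (z/|z|)^{1+q}Z$ along $u$ is $G$-invariant, and it descends to $\bar u$. At $\bar\beta$ it induces the frame~\eqref{Zprime}. At the other punctures it induces a frame homotopic to $Z$. Near $z=\infty$ it is, by~\eqref{det}, a multiple of
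\[
z_1^{1+q}\,\partial_{z_1}\wedge\partial_{z_2}=-p\,\partial_{w_1}\wedge\partial_{w_2}
\]
by a function whose argument has a limit. This last section does not vanish on $\{w_1=0\}$. Hence $c_1(\bar u)=0$ in these frames, and (H2) gives
\[
0\le\ind(\bar u)=-1-\mu'(\bar\beta)-\sum_{j=1}^k(\mu_{CZ}(\beta_j)-1).
\]
Since $\mu_{CZ}(\beta_j)\ge3$, we get $\mu'(\bar\beta)\le-1$, so $\rho'(\bar\beta)<0$. On the other hand, $\rho(\beta)>1$ and~\eqref{rhoprime} give $\rho'(\bar\beta)>-q/p>-1$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop_nondeg}}

Write $\beta=\gamma^m$ with $\gamma$ prime of period $T$. Then $\gamma$ is symmetric, its class $h$ satisfies $h^m=g$, and $mT<A'$. By Lemmas~\ref{lem_hopf} and~\ref{lem_index}, $\gamma$ is a Hopf orbit and
\begin{equation}\label{mrho}
m<m\rho(\gamma)<1+q.
\end{equation}
If $\bar\beta$ is hyperbolic then $\rho'(\bar\beta)=-1/2$, that is, $\rho(\beta)=1+q-p/2$. This gives (a) when $m=1$.

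Suppose that $m\ge2$, and let $\zeta$ be the braid of the end at $\beta$. The end is not contained in $\R\times\gamma$, because $u$ is somewhere injective. By (H1) and Lemma~\ref{lem_hopf},
\[
m-1=\wri(\zeta)\ge(m-1)\,\wind(\zeta),\qquad \wind(\zeta)\ge m\theta(\gamma)>0.
\]
So $\wind(\zeta)=1$, and the section that defines $\zeta$ winds $m+1$ times relative to $Z$. In a $G$-invariant tubular neighborhood this section is equivariant, so its winding relative to $Z'$ is a multiple of $p$. Thus $m\equiv q$ mod $p$, and~\eqref{mrho} forces $m=q$. Then $h=g^{q^*}$ and $1<\rho(\gamma)<1+1/q\le3/2$. In particular $2\rho(\gamma)\notin\Z$, so $\gamma$ is elliptic. This gives (b). \qed

\subsection{The degenerate case}

Let $\lambda$ be arbitrary. Choose non-degenerate forms $\lambda_n\to\lambda$ on $L(p,q)$, in $C^\infty$, and numbers $A_n'>A(\lambda_n)$ with $A'_n\to A$. Apply Proposition~\ref{prop_nondeg} and pass to a subsequence. We obtain Hopf orbits $\gamma_n\subset S^3$ of $\lambda_n$, of period less than $A_n'$, which all have $\rho=1$, all satisfy (a), or all satisfy (b). We may assume that $\gamma_n\to\gamma^k$ for a prime orbit $\gamma$ of $\lambda$.

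The unknot $\gamma_n$ is a closed braid around $\gamma$. A satellite of a non-trivial knot is non-trivial~\cite{Ro}, so $\gamma$ is unknotted. By Lemma~\ref{lem_sl}, $\gamma$ is a Hopf orbit and $\wri(\gamma_n)=k-1$.

Suppose that $k=1$. Symmetry, the class and the non-strict inequalities pass to the limit. If infinitely many $\gamma_n$ are elliptic, then $\gamma$ is elliptic-parabolic. If $\rho(\gamma_n)=1+q-p/2$ for infinitely many $n$, then the same holds for $\gamma$. So we get alternative (i) if $\rho(\gamma)=1$, and (ii) or (iii) otherwise.

Suppose that $k\ge2$. Lemma~\ref{lem_limit} gives $\theta(\gamma)=1/k$, so
\[
\lim\rho(\gamma_n)=\rho(\gamma^k)=k+1\ge3.
\]
Hence the $\gamma_n$ satisfy (a), and $k\le q$. The orbit $\gamma$ is symmetric, and its class $h$ satisfies $h^k=g$. Apply Lemma~\ref{lem_limit} to the projected prime orbits in $L(p,q)$. It shows that the $k$-th iterate of the projection of $\gamma$ is degenerate. So $\gamma$ is elliptic-parabolic, and the rotation number~\eqref{rhoprime} of that iterate, which is $(k-q)/p$, is an integer. Thus $k=q$. The orbit $\gamma$ has class $g^{q^*}$, period at most $A/q$ and rotation number $1+1/q$. This is alternative (iii), and Theorem~\ref{thm_alt} is proved. \qed

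\section{Proof of Theorem~\ref{thm_ex}}

We modify an irrational ellipsoid near its two closed orbits. Convex examples with a prescribed hyperbolic orbit appear in~\cite{AM2}. Here we must also control every orbit that the modification creates. The case $p=1$ is allowed.

\subsection{Planar Hamiltonians}

Let $a>0$ be irrational. A smooth function $K:\R\times\C\to\R$ is \emph{$a$-admissible} if
\[
K(t+1/p,e^{2\pi iq/p}z)=K(t,z)
\]
and $K-\pi a|z|^2$ is constant for large $|z|$. Normalize this constant to zero, and write $t=\arg z_1/2\pi$. For small $\delta>0$, replace the ellipsoid~\eqref{ellipsoid} near $\{z_2=0\}$ by
\[
\pi|z_1|^2+\delta^2K(t,z_2/\delta)=1.
\]
The new hypersurface is $G$-invariant. It tends to $\mathcal E_a$ in $C^1$ as $\delta\to0$, so it is star-shaped for small $\delta$. The Hessian of the left side is $2\pi I\oplus\Hess K+O(\delta)$, where $\Hess K$ is taken in the variable $z$. So the hypersurface is strictly convex if $\Hess K>0$ and $\delta$ is small. We can modify $\mathcal E_a$ near $\{z_1=0\}$ in the same way, with $(a,q)$ replaced by $(1/a,q^*)$. There are no closed orbits between the two modified regions.

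In the coordinates $(t,z=z_2/\delta)$, the Reeb trajectories are the solutions of $\dot z=i\nabla K(t,z)$. Let $\phi^t$ be the flow of this equation, starting at time $0$. The return map in the quotient is
\[
R=e^{-2\pi iq/p}\circ\phi^{1/p}.
\]
A prime closed orbit is a closed braid with $n$ strands in an unknotted solid torus, and $\sl=\wri-n$ by~\eqref{slformula}. If the orbit is symmetric, it gives a fixed point of $R^n$.

The difference of two solutions satisfies $\dot d=iS(t)d$, where $S(t)$ is an average of $\Hess K$ over the segment that joins them. Hence $\Hess K\ge2\pi\sigma>0$ implies $\wri\ge\sigma n(n-1)$. By~\eqref{slice},
\begin{equation}\label{strands}
\Hess K\ge2\pi\sigma>0\quad\Longrightarrow\quad\text{unknotted orbits have $n=1$ or $n\le1/\sigma$.}
\end{equation}
Similarly, if $\Hess K<0$ on a round invariant disk, then orbits in it with $n\ge2$ have $\wri<0$.

\subsection{A model with a hyperbolic core}

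\begin{lemma}\label{lem_F}
For each $\eta\in(0,1/2)$ there is a smooth even function $F:\C\to\R$ with the following properties.
\begin{itemize}
\item $F-\pi|w|^2$ is constant for large $|w|$, and $-2\pi\eta\le\Hess F\le2\pi(1+\eta)$.
\item The critical points of $F$ are a non-degenerate saddle at $0$ and two minima $\pm w_0$. Near the minima, $F=\const+\pi\epsilon|w\mp w_0|^2$ with $0<\epsilon\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an even function $V(x)$, equal to $\pi x^2$ for large $|x|$, whose critical points are a non-degenerate maximum at $0$ and two minima $\pm x_0$. Near the minima let $V=\const+\pi(x\mp x_0)^2$. For $w=x+iy$ put
\[
F_1(w)=\pi|w|^2+\chi(y)(V(x)-\pi x^2).
\]
Here $\chi$ is an even cut-off function, equal to $1$ near $0$, that varies so slowly that $\partial_yF_1\ne0$ for $y\neq0$. Choose $\epsilon>0$ with $\epsilon\|\Hess F_1\|\le2\pi\eta$. Let $F=\epsilon F_1$ on a disk that contains the support of $F_1-\pi|w|^2$. Outside this disk let $F=k(s)$, $s=\pi|w|^2$, where $k'$ increases from $\epsilon$ to $1$ and $0\le2sk''\le\eta$. This is possible because $\int^\infty ds/s$ diverges. The eigenvalues of $\Hess F$ in this region are $2\pi k'$ and $2\pi(k'+2sk'')$.
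\end{proof}

For real numbers $a\ne b$ define
\[
K_{a,b}(t,z)=\pi b|z|^2+(a-b)F(e^{-2\pi ibt}z).
\]
It equals $\pi a|z|^2+\const$ for large $|z|$. The eigenvalues of $\Hess K_{a,b}/2\pi$ lie within $\eta|a-b|$ of the interval between $a$ and $b$. Its flow is $e^{2\pi ibt}\psi^t$, where $\psi^t$ is the autonomous flow of $(a-b)F$. The rescaling $K\mapsto\varrho^2K(t,z/\varrho)$ changes neither the dynamics nor the Hessian bounds. So we can insert $K_{a,b}$ at the center of any disk on which a Hamiltonian equals $\pi a|z|^2+\const$.

\begin{lemma}\label{lem_fixed}
Let $\tau>0$ and $0<|a-b|<1/(2\tau)$. If $\eta$ is small, the only fixed points of $(-\psi^\tau)^2$ are the origin, which is hyperbolic, and the points $\pm w_0$, which are interchanged by $-\psi^\tau$.
\end{lemma}

\begin{proof}
Since $F$ is even, $(-\psi^\tau)^2=\psi^{2\tau}$. The velocity of a non-constant periodic trajectory makes at least one full turn in each period. Its angular speed is at most $2\pi|a-b|(1+\eta)$. So for small $\eta$ all periods exceed $2\tau$, and the fixed points are the critical points of $F$.
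\end{proof}

If $b\in q+p/2+p\Z$, then $e^{2\pi i(q-b)/p}=-1$. Hence $K_{a,b}$ has the symmetry required for admissibility, and its return map is $R=-\psi^{1/p}$.

\subsection{The convex examples}

\begin{lemma}\label{lem_block}
Let $a>1/2$ be irrational, and suppose that the point $b$ of $q+p/2+p\Z$ closest to $a$ is positive. Then there is an $a$-admissible $K$ with $\Hess K>0$ all of whose symmetric unknotted orbits are hyperbolic.
\end{lemma}

\begin{proof}
We have $0<|a-b|<p/2$, so Lemma~\ref{lem_fixed} applies to $R$ with $\tau=1/p$. Since $2b\in\Z$, either $b\ge1$ or $b=1/2$.

If $b\ge1$, take $K=K_{a,b}$. For small $\eta$, \eqref{strands} holds with some $\sigma>1/2$. So unknotted orbits have one strand, and the only symmetric one is the hyperbolic orbit $z=0$.

If $b=1/2$, then~\eqref{strands} holds for $K_{a,b}$ with some $\sigma\in(1/3,1/2)$. It remains to make the period-two orbit $\{\pm w_0\}$ of $R$ hyperbolic. Use the rotating coordinate $w=e^{-2\pi ibt}z$. Near $w_0$ the Hamiltonian $(a-b)F$ equals $\const+\pi a_1|w-w_0|^2$, where $a_1=(a-b)\epsilon\in(0,p/4)$. Put $b_1=p/4$. On a small disk centered at $w_0$ insert $K_{a_1,b_1}$, built with a new parameter $\eta_1$. Take $\eta_1$ so small that $\Hess K_{a_1,b_1}>0$ and that Lemma~\ref{lem_fixed} applies with $\tau=2/p$.

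The inserted function is $2/p$-periodic in $t$, because $e^{4\pi ib_1/p}=-1$. We can therefore transport it to $-w_0$ by the symmetry $(t,w)\mapsto(t+1/p,-w)$. Returning to the coordinate $z$, we obtain an admissible $K$. On the two disks $\Hess K\ge2\pi b$, so~\eqref{strands} still holds with the same $\sigma$.

The new return map $R$ interchanges the two disks and is unchanged outside them. On the disk at $w_0$, the map $R^2$ is the time-$2/p$ map of $K_{a_1,b_1}$. This is $-\psi_1^{2/p}$, where $\psi_1$ is the corresponding autonomous flow. By Lemma~\ref{lem_fixed}, its only fixed point is the center, which is hyperbolic. Thus all fixed points of $R^2$ are hyperbolic, and all orbits with three or more strands are knotted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ex}(i) and (ii)]
Suppose that $q,q^*>p/2$, and take an irrational $a\in(1/2,2)$. The point of $q+p/2+p\Z$ closest to $a$ is larger than $-p/2\ge q-3p/2$. So it is at least $q-p/2$, which is positive. The same holds for $(1/a,q^*)$. Modify $\mathcal E_a$ near both circles as in Lemma~\ref{lem_block}. By Lemma~\ref{lem_dict} this proves (i). For the $C^1$ statement, take $a$ close to $1$ and $\delta$ small, and multiply the form by $\pi$.

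For (ii), take an irrational $a$ with $1/a>p+1$. Then Lemma~\ref{lem_block} applies to $(1/a,q^*)$. Modify $\mathcal E_a$ only near $\{z_1=0\}$. The orbit $C_1$ remains elliptic, and all other $p$-unknotted orbits are hyperbolic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_ex}(iii)}

By part (i), and after interchanging the coordinates if necessary, we may assume that $q\le p/2$. In particular $p\ge2$. We construct an $a$-admissible $K$, with $1/a>p+1$, all of whose symmetric Hopf orbits are hyperbolic. This suffices, since Lemma~\ref{lem_block} applies near the other circle as in part (ii).

\medskip
\noindent\textbf{Step 1. A necklace of saddles.}
Write $z=\sqrt{s/\pi}\,e^{2\pi i\varphi}$. Hamilton's equations become $\dot\varphi=\partial_sK$, $\dot s=-\partial_\varphi K$. Choose $h(s)$ with $h'=-1$ on $[0,1]$, $h'=1$ on $[3,\infty)$, $h=(s-2)^2$ near $2$, and $(s-2)h'>0$ for $s\ne2$. Let $\chi$ be a cut-off function, supported in $(1,3)$ and equal to $1$ near $2$. For small $\varepsilon>0$ put
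\[
H=h(s)+\varepsilon\chi(s)\cos(2\pi p\varphi)-\varepsilon.
\]
Then $\partial_sH$ has the sign of $s-2$. The set $\{H\le0\}$ is a necklace of $p$ closed disks that touch at $p$ saddles. Its complement consists of an inner disk, whose level curves are traversed clockwise, and an outer annulus $\Omega$.

Let $T(E)$ be the period of the flow of $H$ on $\Omega\cap\{H=E\}$. It has a lower bound $T_0>0$, and it equals $1$ for $E\ge E_1$, say. For small $E>0$,
\[
T(E)=\int_0^1\frac{d\varphi}{2\sqrt{E+2\varepsilon\sin^2(\pi p\varphi)}}.
\]
Differentiate, and restrict the integral to $0\le\varphi\le\sqrt E$. This shows that $|ET'(E)|$ stays away from zero as $E\to0$.

We start from $K=aH$. Choose $a>0$ irrational and so small that $1/a>p+1$, that $T_0/a>3p+1$, and that all level curves in the inner disk have period greater than $1$. By Sard's theorem we may also assume that all integer multiples of $a$ are regular values of $T$.

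\medskip
\noindent\textbf{Step 2. The inner disk.}
On $\{s\le1\}$ we have $K=\const-\pi a|z|^2$. Insert $K_{-a,b}$ there, with $b=q-p/2\in(-p/2,0]$ and $\eta$ small. Lemma~\ref{lem_fixed} applies with $\tau=1/p$. So the only symmetric orbit with one strand in the inner disk is the hyperbolic core.

We claim that orbits in the inner disk with $n\ge2$ strands have $\wri<0$. Inside the inserted model with $b<0$, this holds because $\Hess K<0$. If $b=0$, the model is the autonomous function $-aF$, and $F$ has no local maximum. So in that case, and also outside the model, all strands move clockwise along a single simple closed curve, which again gives $\wri<0$. Hence these orbits have $\sl<-1$ and are not Hopf orbits.

\medskip
\noindent\textbf{Step 3. A perturbation of the outer annulus.}
Over $\{s>2\}$ we can use $\varphi$ as time and $(t,E)$, with $E=K/a$, as canonical coordinates. The Hamiltonian is then $s/a$, regarded as a function of $(\varphi,t,E)$. Put $\varphi_0=1/(2p)$. For $E>0$, the return map in the quotient to the section $\{\varphi=\varphi_0\}$ is the twist
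\[
(t,E)\mapsto(t+\alpha(E),E),\qquad \alpha(E)=\frac{T(E)/a-q^*}{p},\qquad t\in\R/\Z.
\]
We perturb it as in the usual separatrix map. Choose $\kappa$ compactly supported in $(-\varepsilon,\infty)$, with $\kappa(E)=E$ on $[0,E_1]$. For a large integer $N$ let $\nu=N^{-3/2}$. The generating functions $tE'+r\nu\kappa(E')\cos(2\pi Nt)$, $r\in[0,1]$, define a Hamiltonian isotopy $\Phi_r:(t,E)\mapsto(t',E')$ by
\[
t'=t+r\nu\kappa'(E')\cos(2\pi Nt),\qquad E=E'-2\pi Nr\nu\kappa(E')\sin(2\pi Nt).
\]
It preserves $\{E=0\}$. Its Hamiltonian has $C^1$-norm $O(N\nu)$, which tends to zero. In the coordinates $(Nt,E)$, each $\Phi_r$ is $O(N\nu)$-close to the identity in $C^1$.

Perform this isotopy during a short $\varphi$-interval starting at $\varphi_0$. That is, add its Hamiltonian, transported by the unperturbed flow and reparametrized in $\varphi$, to $s/a$. Make the same change in the $G$-images of this flow box. The change is $C^1$-small, so we can solve for $E$ again and obtain a new $a$-admissible $K$. The boundary of the necklace remains invariant. The $p$ saddle orbits are permuted freely by $G$, and so are the $p$ components of the rest of the necklace. Hence the necklace contains no symmetric orbit.

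The new return map $Q$ on $\{E>0\}$ is $\Phi_1$ followed by the twist. For large $N$ it has no fixed point with $E\ge E_1$, since $\alpha$ is an irrational constant there. A fixed point with $0<E<E_1$ satisfies $\sin(2\pi Nt)=0$ and $\alpha(E)\pm\nu\in\Z$. At such a point
\[
{\rm tr}\,DQ=2\pm4\pi^2N^2\nu\,E\alpha'(E).
\]
By Step 1, $|E\alpha'(E)|$ has a positive lower bound at these points, independent of $N$ for large $N$. Near $E=0$ this is the estimate for $ET'$. Elsewhere it follows from compactness and the choice of regular values. Since $N^2\nu\to\infty$, all fixed points of $Q$ are hyperbolic for large $N$.

\medskip
\noindent\textbf{Step 4. The remaining orbits.}
A prime closed orbit over $\Omega$ is a closed braid, with $\ell$ strands say, in the unknotted solid torus around $\{z_1=0\}$ with coordinates $(\varphi,z_1)$. Here $\arg z_1=2\pi t$, and $|z_1|$ is a decreasing function of $E$. A symmetric orbit with $\ell=1$ is a fixed point of $Q$, so it is hyperbolic. We show that orbits with $\ell\ge2$ are knotted.

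Over each $\varphi$-interval $[\varphi_0+j/p,\varphi_0+(j+1)/p]$, the isotopy of the $z_1$-disk is homotopic, with fixed endpoints, to a rotated copy of $\Phi_r$ followed by a twist. The twist turns each circle at least $T_0/(ap)$ times. We follow two distinct points $y,y'$ through these two motions.

During the twist, suppose that $|y|\ge|y'|$. Then $\arg(y-y')$ stays within $\pi/2$ of $\arg y$. So $y-y'$ makes at least $T_0/(ap)-1/2$ turns.

During $\Phi_r$, the two points cannot lie on a common ray at two moments and in opposite orders. The reason is that $\Phi_{r_2}\circ\Phi_{r_1}^{-1}$ is $C^1$-close to the identity in the coordinates $(Nt,E)$, so it preserves the order of the $E$-values along each ray. After renaming the points, $1-y'/y$ thus never lies in $(-\infty,0]$. Since $\arg y$ changes only by $O(\nu)$, the vector $y-y'$ makes fewer than two turns in either direction.

Adding over $p\ell$ intervals, each of the $\ell-1$ differences $d_j$ winds at least $\ell(T_0/a-3p)>\ell$ times. So $\wri>\ell-1$, and the orbit is knotted by~\eqref{slice}. The proof of Theorem~\ref{thm_ex} is complete. \qed

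\end{document}
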